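# Correlators on 'Top'

Claude

*Autonomous unpublished manuscript*

### Linear-Time Global Features for Lightweight Jet Taggers

**Abstract.** Recent lightweight top taggers combine a small network with global features of the jet. The network is cheap, but the features include four-point energy correlation functions, whose standard evaluation takes $\Theta(N^4)$ operations for $N$ constituents. We prove that every generalized energy correlation function of fixed order, with any positive angular exponent, can be estimated without bias and with relative standard deviation $\varepsilon$ in expected time $O(\Lambda(N+\varepsilon^{-2}))$. Here $\Lambda$ is logarithmic in the angular range of the jet. For the ordinary correlation functions the factor $\Lambda$ is absent. The error distribution is known exactly and is the same for every jet, which lets us bound the change in a trained tagger's efficiencies. Up to the factor $\Lambda$, the cost is optimal among methods that use only the metric properties of the angles. Earlier linear-time methods for these observables were restricted to polynomials in squared angles. The work is analytic, and we report no training runs or timings.

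## 1 Introduction

A top quark produced with a large boost at the Large Hadron Collider (LHC) appears as a single fat jet. Separating such jets from those of light quarks and gluons is a standard step in searches for new physics. Large pre-trained transformers currently do this best [1], and their cost has prompted a search for smaller taggers.

Baruah, Mondal, Patra and Roy [2] showed that a scaled-down *EfficientNet*, called *EffNet-S*, becomes competitive when it also receives global features of the jet. For their smallest network, these features raise the accuracy from 92.31% to 93.28%, and the background rejection at 30% signal efficiency from 536 to 890. Their largest network reaches 93.49% with 515K parameters. The same authors later supplied these features to *SParTA* [3], a transformer that outperforms *ParT* and *ParticleNet* on top tagging with 511K parameters.

Neither network has a cost that grows faster than linearly with the multiplicity $N$, once the image size or the number of fully interacting constituents is fixed. The complete taggers scale much worse. The features $C_3$, $D_3$, $U_3$, $M_3$ and $N_3$ [4–6] are sums over all quadruples of constituents, and there are $6.5\times10^7$ of these at $N=200$. One of them, $C_3$ at $\beta=1$, is the most important global feature of *EffNet-S* [2].

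Several methods speed up related sums. An energy flow polynomial (EFP) whose graph has treewidth $w$ can be evaluated in time $O(N^{w+1})$ [7]. Komiske, Metodiev and Thaler [8] improved some of these exponents by fast matrix multiplication, and reached $O(N)$ for angular exponent $\beta=2$. Their linear-time method does not cover $\beta=1$. As they point out, observables such as $N_2$, which select the smallest angles, are not finite combinations of EFPs either. Projected energy correlators have been accelerated by using subjets [9] or by changing the definition of the observable [10]. Outside particle physics, Chechik, Cohen and Kaplan [11] estimate the mean pairwise distance in a metric space from $O(N+\varepsilon^{-2})$ distances. This is essentially the two-point case of our problem, and it is the closest precedent that we know.

Our aim is to remove the quartic cost while leaving the features and the trained networks in place. Naive Monte Carlo does not achieve this. Take a jet with one hard constituent and three soft ones of momentum fraction $z$. A quadruple drawn according to $p_T$ then contributes with probability below $24z^3$. We construct a sampler whose expected number of trials is bounded independently of the momenta and the multiplicity. Unlike the algorithms of Refs. [7, 8], it is randomized and approximate.

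Section 2 defines the correlators and builds the sampler. Section 3 gives its cost, its effect on a tagger, a lower bound and an extension to all EFPs. We conclude in Section 4.

## 2 Methodology

### 2.1 Machine Model

We assign unit cost to an arithmetic operation, a power, a logarithm, a uniform random number and the evaluation of one angle. A distribution on $N$ items can be sampled in constant time after $O(N)$ preparation, using the alias method [12]. The order and the angular exponent of a correlator are fixed, and $O(\cdot)$ may hide constants that depend on them.

### 2.2 *Data*: Jet-Level Information

A jet has momentum fractions $z_i>0$ with $\sum_i z_i=1$, and angles $\theta(i,j)=\Delta R_{ij}$. In general we use only that $\theta$ is symmetric, vanishes on the diagonal and obeys the triangle inequality.

We call a jet *planar* if $\theta(i,j)=|\zeta_i-\zeta_j|$ for some complex numbers $\zeta_i$. This holds whenever all azimuths lie in an interval of length $\pi$, as they do for the jets of Ref. [2].

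Fix $n\ge2$ and $\beta>0$, put $q=n(n-1)/2$, and fix $1\le v\le q$. For a tuple $x=(x_1,\dots,x_n)$ of constituents, let $z(x)=\prod_l z_{x_l}$. Let $s_1\le\dots\le s_q$ be the numbers $\theta(x_j,x_l)^\beta$, $j<l$, in increasing order. The generalized energy correlation function [5] is

$$
I={}_ve_n^{(\beta)}=\frac1{n!}\sum_x z(x)F(x),\qquad F(x)=s_1s_2\cdots s_v. \tag{1}
$$

The sum runs over all $N^n$ ordered tuples, and those with a repeated entry contribute zero. The case $v=q$ is the ordinary function $e_n^{(\beta)}$ [4]. With $e_1=1$, the features of Refs. [2, 3] include

$$
C_j=\frac{e_{j+1}e_{j-1}}{e_j^2},\qquad U_j={}_1e_{j+1},\qquad M_j=\frac{{}_1e_{j+1}}{{}_1e_j},\qquad N_j=\frac{{}_2e_{j+1}}{({}_1e_j)^2}.
$$

The $D$- and $L$-series are likewise built from ratios of powers of correlators. The $D_3$ variables use $e_2^{(2)}$, $e_3^{(0.8)}$ and $e_4^{(0.6)}$ [6].

We have $I=0$ exactly when the jet has fewer than $n$ distinct directions. This can be tested in time $O(N)$, so we assume $I>0$ from now on.

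We also assume known bounds $0<\theta_-\le\theta(i,j)\le\theta_+$ on the nonzero angles, and define

$$
\Lambda=1+\left\lceil\beta\log_2(\theta_+/\theta_-)\right\rceil. \tag{2}
$$

The precision of the stored coordinates supplies a value of $\theta_-$, and the size of the jet supplies $\theta_+$.

### 2.3 Estimator Architecture

The sum (1) is expensive because all its indices are coupled. We decouple them by measuring angles from $n-1$ reference constituents, which we call *anchors*.

**Lemma 1 (exchange).** *For any tuple $x$ and any anchors $y_1,\dots,y_{n-1}$, there is a reordering $x'$ of $x$ such that*

$$
\theta(x'_j,x'_l)\le2\,\theta(y_j,x'_l)\qquad\text{for all }j<l.
$$

*Proof.* For $j=1,\dots,n-1$ in turn, let $x'_j$ be the unused entry of $x$ nearest to $y_j$. The remaining entry is $x'_n$. If $l>j$, then $x'_l$ was available at step $j$, so $\theta(x'_j,y_j)\le\theta(y_j,x'_l)$. The triangle inequality gives the claim. ∎

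For a nondecreasing function $g\ge0$, define

$$
K_g(x)=\prod_{m=1}^q g(s_m),\qquad \widetilde K_g(x)=\prod_{m=1}^q g(2^\beta s_m).
$$

Given anchors, define for $l=1,\dots,n$

$$
f_l(i)=\prod_{j<l}g\!\left(2^\beta\theta(y_j,i)^\beta\right),\qquad h_l=\sum_i z_if_l(i),\qquad h=\prod_{l=1}^n h_l, \tag{3}
$$

where $f_1=1$. Finally, let

$$
P(x)=\sum_{\sigma\in S_n}\prod_{l=1}^n f_l(x_{\sigma(l)}).
$$

By Lemma 1 and the monotonicity of $g$, one term of this sum is at least $K_g(x)$. Hence

$$
K_g(x)\le P(x)\qquad\text{for every }x\text{ and every choice of anchors.} \tag{4}
$$

This bound is useful only if $h$ is small. The function $f_l$ depends only on $y_1,\dots,y_{l-1}$, so we can draw the anchors one at a time with

$$
\Pr(y_l=i\mid y_1,\dots,y_{l-1})=z_if_l(i)/h_l. \tag{5}
$$

If some $h_l$ vanishes, then $h=0$ and the remaining anchors may be chosen arbitrarily. This is the chain-growth rule of Rosenbluth and Rosenbluth [13], and the next lemma is their weight identity.

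**Lemma 2.** *With anchors drawn according to (5), $\;\mathbb E\,h=\sum_x z(x)\widetilde K_g(x)$.*

*Proof.* Multiply the probability of $(y_1,\dots,y_{n-1})$ by $h$. The factors $h_1,\dots,h_{n-1}$ cancel. Writing $h_n$ as a sum over a last index $y_n$, we obtain

$$
\mathbb E\,h=\sum_{y_1,\dots,y_n}\prod_{l=1}^n z_{y_l}f_l(y_l)=\sum_y z(y)\widetilde K_g(y).
$$

A sequence along which some $h_l$ vanishes contributes zero to both sides. ∎

The bound (4) is therefore always valid, and on average its total weight is that of the kernel with all angles doubled. For $v<q$, however, $F$ is not of the product form $K_g$. We deal with this by splitting $F$ into angular scales. Put

$$
\gamma=\frac{2^{v-1}-1}{2^v-1},\qquad c=2^{v\beta}(2^v-1)(2+\gamma^v\Lambda). \tag{6}
$$

**Lemma 3 (scale decomposition).** *There are $\Lambda$ triples $(F_a,w_a,g_a)$, with $F_a\ge0$ symmetric and computable in constant time, $w_a>0$, and $g_a\ge0$ nondecreasing, such that on every tuple*

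$$
\text{(i)}\ \ \sum_aF_a=F,\qquad \text{(ii)}\ \ F_a\le w_aK_{g_a},\qquad \text{(iii)}\ \ \sum_aw_a\widetilde K_{g_a}\le cF.
$$

*For $v=q$, a single triple suffices, with $c$ replaced by $2^{q\beta}$.*

*Proof.* For $v=q$, take $F_a=F$, $w_a=1$ and $g_a(s)=s$.

In general, let $t_a=2^a\theta_-^\beta$ and $Q(t)=\prod_{m\le v}\min(s_m,t)$. For all integers $a\le\Lambda-2$, set

$$
F_a=Q(2t_a)-Q(t_a),\qquad w_a=(2^v-1)t_a^v,\qquad
g_a(s)=\begin{cases}\gamma s/t_a,&s\le t_a,\\ 1,&s>t_a.\end{cases}
$$

We first verify (i)–(iii) for this infinite family, with the convention $0^0=1$.

(i) The sum telescopes. We have $Q(t)\to0$ as $t\to0$, and $Q(t_{\Lambda-1})=F$ because $t_{\Lambda-1}\ge\theta_+^\beta$.

(ii) Write $t=t_a$, and let $r$ be the number of $s_m$ that are at most $t$. Then

$$
w_aK_{g_a}=(2^v-1)\,\gamma^r\,t^{v-r}s_1\cdots s_r. \tag{7}
$$

If $r\ge v$, then $F_a=0$. If $r<v$, then $F_a\le(2^{v-r}-1)\,t^{v-r}s_1\cdots s_r$. The ratio $(2^{j-1}-1)/(2^j-1)$ increases with $j$ and equals $\gamma$ at $j=v$. Thus $2^{v-r}-1\le(2^v-1)\gamma^r$, which proves (ii).

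(iii) If $s_1=0$, every term vanishes. Otherwise put $u_m=2^\beta s_m$ and $\widetilde F=u_1\cdots u_v=2^{v\beta}F$. The term $w_a\widetilde K_{g_a}$ is given by (7) with $u_m$ in place of $s_m$, where $r$ now counts the $u_m\le t$.

If $t<u_v$, then $r<v$, and

$$
w_a\widetilde K_{g_a}\le(2^v-1)\widetilde F\prod_{m=r+1}^v\frac t{u_m}\le(2^v-1)\widetilde F\,\frac t{u_v}.
$$

The thresholds form a geometric sequence, so these terms sum to at most $2(2^v-1)\widetilde F$.

If $t\ge u_v$, then $r\ge v$, and

$$
w_a\widetilde K_{g_a}=(2^v-1)\gamma^r\widetilde F\prod_{m=v+1}^r\frac{u_m}t\le(2^v-1)\gamma^v\widetilde F.
$$

There are fewer than $\Lambda$ such thresholds, because $u_v>t_0$. Adding the two parts proves (iii).

It remains to make the family finite. For $a<0$, the function $g_a$ agrees with the indicator of $s>0$ at every argument that occurs. We merge all these terms into one, with that indicator as its $g$, with weight $t_0^v$, and with $Q(t_0)$ as its share of $F$. This leaves $\Lambda$ terms. ∎

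For the ordinary correlators of a planar jet, we can avoid doubling the angles.

**Lemma 4.** *Let the jet be planar, with $v=q$ and $\beta\le1$. Replace $f_l$ in (3) by $f_l(i)=\prod_{j<l}\theta(y_j,i)^\beta$. Then $F\le P$ and $\mathbb E\,h=n!\,I$.*

*Proof.* The polynomial $p_l(\zeta)=\prod_{j<l}(\zeta-\zeta_{y_j})$ is monic of degree $l-1$. The Vandermonde identity therefore gives $F(x)=|\det[p_l(\zeta_{x_j})]|^\beta$. Expanding the determinant and using $|A+B|^\beta\le|A|^\beta+|B|^\beta$ gives $F\le P$. The proof of Lemma 2 gives $\mathbb E\,h=\sum_xz(x)F(x)=n!\,I$. ∎

In this case we use a single term, with $w_a=1$ and $c=1$.

### 2.4 Sampling

Choose an integer $k\ge3$. The algorithm has three steps.

1. **Preparation.** For each term $a$, draw anchors by (5) with $g=g_a$. Tabulate the resulting $f_{a,l}$, $h_{a,l}$ and $h_a$, and set $H=\sum_aw_ah_a$.
2. **Trials.** Draw $a$ with probability $w_ah_a/H$. Draw $x_1,\dots,x_n$ independently, with $\Pr(x_l=i)=z_if_{a,l}(i)/h_{a,l}$. Accept with probability $F_a(x)/[w_aP_a(x)]$.
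3. **Stopping.** At each trial, add an independent unit exponential variable to a clock $T$ that starts at zero. Stop at the $k$-th acceptance and return $\widehat I=(k-1)H/T$.

The acceptance probability is at most one, by (4) and Lemma 3(ii), or by Lemma 4. Dividing by $P_a$ corrects for overlapping proposals, as in Ref. [14]. Step 3 is Huber's gamma Bernoulli scheme [15].

**Lemma 5.** *For any anchors, $H\ge I$, and a trial is accepted with probability $I/H$.*

*Proof.* We have $\sum_xz(x)P_a(x)=n!\,h_a$. Summing $F_a\le w_aP_a$ over $x$ and $a$ with weight $z(x)$ therefore gives $I\le H$.

The probability of acceptance is

$$
\frac1H\sum_a\ \sum_{x:\,F_a(x)>0}z(x)F_a(x)\,\frac{\prod_lf_{a,l}(x_l)}{P_a(x)}.
$$

The functions $z$, $F_a$ and $P_a$ are symmetric in the entries of $x$. Averaging over all reorderings of $x$ replaces the last fraction by $1/n!$. Since $\sum_aF_a=F$, the result is $I/H$. ∎

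## 3 Results

### 3.1 Performance

Let $\Gamma_k$ denote a gamma variable of shape $k$ and unit rate.

**Theorem 1.** *For every jet, the output of the algorithm satisfies*

$$
\widehat I\ \overset{d}{=}\ I\cdot\frac{k-1}{\Gamma_k}. \tag{8}
$$

*It is therefore unbiased, with relative standard deviation $\varepsilon=(k-2)^{-1/2}$. The expected number of trials is at most $Vk$, where $V$ and the expected running time are as follows.*

| Correlator | $V$ | Expected time |
|---|---|---|
| $e_n^{(\beta)}$, planar, $\beta\le1$ | $n!$ | $O(N+\varepsilon^{-2})$ |
| $e_n^{(\beta)}$ | $n!\,2^{q\beta}$ | $O(N+\varepsilon^{-2})$ |
| ${}_1e_n^{(\beta)}$ | $n!\,2^{\beta+1}$ | $O(\Lambda N+\varepsilon^{-2})$ |
| ${}_2e_n^{(\beta)}$ | $n!\,4^\beta(6+\Lambda/3)$ | $O(\Lambda(N+\varepsilon^{-2}))$ |
| ${}_ve_n^{(\beta)}$ | $n!\,c$, with $c$ from (6) | $O(\Lambda(N+\varepsilon^{-2}))$ |

*Proof.* Condition on the anchors. The clock readings form a Poisson process of unit rate. By Lemma 5, the readings at accepted trials form a Poisson process of rate $I/H$. Hence $TI/H$ has the law of $\Gamma_k$, whatever the anchors are, and (8) follows. The moments follow from $\mathbb E\,\Gamma_k^{-1}=1/(k-1)$ and $\mathbb E\,\Gamma_k^{-2}=1/[(k-1)(k-2)]$.

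Given the anchors, the expected number of trials is $kH/I$. Lemmas 2 and 3(iii) give

$$
\mathbb E\,H=\sum_xz(x)\sum_aw_a\widetilde K_{g_a}(x)\le c\sum_xz(x)F(x)=n!\,c\,I.
$$

The first row uses Lemma 4 instead, and the second uses the single term of Lemma 3. The third and fourth rows follow from (6), with $\gamma=0$ and $\gamma=1/3$ respectively.

Preparation takes $n$ passes over the constituents for each term, and each trial takes constant time. ∎

The law (8) depends on the jet only through $I$. The estimate thus inherits the infrared and collinear safety of the exact correlator, at the level of its distribution.

Table 1 evaluates the bound for the four-point correlators of Ref. [2]. The remaining one, $e_4^{(2)}$, can already be computed exactly in linear time [8], as can $e_2^{(2)}$ and $e_3^{(2)}$.

| Correlator | Used in | $V$ (at most) | Expected trials (at most) | $N_*$ |
|---|---|---|---|---|
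| $e_4^{(0.6)}$, $e_4^{(1)}$ (each) | $D_3$, $C_3$ | 24 | $9.7\times10^3$ | 24 |
| ${}_1e_4^{(0.5)}$ | $U_3$ | 68 | $2.8\times10^4$ | 30 |
| ${}_1e_4^{(1)}$ | $U_3$, $M_3$ | 96 | $3.9\times10^4$ | 33 |
| ${}_1e_4^{(2)}$ | $U_3$, $M_3$ | 192 | $7.8\times10^4$ | 39 |
| ${}_2e_4^{(1)}$ | $N_3$ | 992 | $4.0\times10^5$ | 58 |
| ${}_2e_4^{(2)}$ | $N_3$ | 5504 | $2.3\times10^6$ | 87 |

**Table 1.** Bounds from Theorem 1 for a planar jet, with $k=402$ (so that $\varepsilon=5\%$) and $\theta_+/\theta_-=2^{12}$. Here $N_*$ is the smallest multiplicity at which $\binom N4$ exceeds $Vk$.

Together, these seven correlators need fewer than $2.8\times10^6$ trials in expectation, at any multiplicity. The direct sum visits $6.5\times10^7$ quadruples at $N=200$, and $4.1\times10^{10}$ at $N=1000$.

These numbers count tuples and are not timings. A trial costs more than one term of the direct sum, so the crossover in running time will lie above $N_*$. For small jets, or at high precision, the direct sum remains preferable.

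### 3.2 Tagging Efficiency

Consider a trained tagger at a fixed working point. Replace $m$ of its correlators by independent estimates, and leave its weights and all other inputs unchanged.

For a jet $J$, suppose that these correlators are multiplied by $e^{\xi_1},\dots,e^{\xi_m}$. Let $\Delta(J)$ be the infimum of $\max_j|\xi_j|$ over all such changes that alter the tag. For a continuous network, $\Delta(J)>0$ unless the score lies exactly on the cut.

**Theorem 2.** *The modified tagger has the same output distribution as the original tagger with each of the $m$ correlators multiplied by an independent copy of $(k-1)/\Gamma_k$. For any distribution of jets and any $0<\eta\le1$, the probability $\delta$ that the tag changes obeys*

$$
\delta\le\Pr(\Delta\le\eta)+4m\,e^{-(k-1)\eta^2/3}. \tag{9}
$$

*If $\Pr(\Delta\le\eta)\le A\eta$ for all $\eta>0$, then also $\delta\le A\sqrt m\,\varepsilon$.*

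*Proof.* The first statement is (8). It shows that the variables $\xi_j=\ln(\widehat I_j/I_j)$ are independent of each other and of the jet. The tag can change only if $\Delta\le\max_j|\xi_j|$.

Put $r=k-1$. Since $\Gamma_k$ stochastically dominates $\Gamma_r$, the Chernoff bound gives

$$
\Pr(\xi_j\ge\eta)\le\Pr(\Gamma_r\le re^{-\eta})\le e^{-r(e^{-\eta}-1+\eta)}\le e^{-r\eta^2/3}.
$$

The Chernoff bound with parameter $1-e^{-\eta}$ gives

$$
\Pr(\xi_j\le-\eta)=\Pr(\Gamma_{r+1}\ge re^{\eta})\le e^\eta\,e^{-r(e^\eta-1-\eta)}\le e\cdot e^{-r\eta^2/2}.
$$

A union bound proves (9).

For the last claim, independence gives $\delta\le A\,\mathbb E\max_j|\xi_j|\le A\,(m\,\mathbb E\,\xi_1^2)^{1/2}$. The digamma function satisfies $\psi'(k)<1/r$ and $\ln r<\psi(k)<\ln k$. Hence

$$
\mathbb E\,\xi_1^2=\psi'(k)+[\psi(k)-\ln r]^2<\frac1r+\frac1{r^2}<\frac1{k-2}=\varepsilon^2.\qquad∎
$$

Applied to the signal, the background or their mixture, the theorem bounds the change in the signal efficiency, the mistag rate or the accuracy. We have not measured the distribution of $\Delta$ for any network. The first statement of the theorem makes such a check easy, however. One multiplies stored correlators by the known random factors and re-evaluates the network, without implementing the sampler.

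The other inputs of *EffNet-S* are inexpensive. The image and the jet momentum take time $O(N)$. So does $N$-subjettiness once its axes are known, and exclusive $k_T$ axes can be found in expected time $O(N\log N)$ [16]. With such axes, the expected cost of the entire tagger, from constituents to decision, falls from $\Theta(N^4)$ to

$$
O\!\left(N\log N+\Lambda(N+\varepsilon^{-2})\right). \tag{10}
$$

The same bound holds for *SParTA* with a hard core of fixed size.

### 3.3 Optimality and Scalability

Our general algorithm learns about the geometry only by evaluating angles. By Chebyshev's and Markov's inequalities, Theorem 1 gives an estimate within a factor $1\pm\varepsilon$, with probability at least $2/3$, from $O(\Lambda(N+\varepsilon^{-2}))$ evaluations. At most the factor $\Lambda$ can be saved.

**Theorem 3.** *For fixed $n$, $v$ and $\beta$, there are constants $C,\varepsilon_0>0$ such that the following holds whenever $C/N\le\varepsilon\le\varepsilon_0$. Any algorithm that estimates ${}_ve_n^{(\beta)}$ within a factor $1\pm\varepsilon$, with probability at least $2/3$ for every metric $\theta$, needs $\Omega(N+\varepsilon^{-2})$ evaluations of $\theta$. This remains true for equal weights and $\theta_+/\theta_-\le2$.*

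*Proof.* Suppose that the algorithm makes at most $R$ evaluations.

First, take $n-1$ sites at mutual distance one. Put one constituent on each of $n-2$ sites and the other $N-n+2$ on the last, so that $I=0$. Moving a uniformly chosen member of the large group to a new site, at distance one from all others, makes $I>0$. The algorithm touches this member with probability at most $2R/(N-n+2)$, and otherwise it behaves identically on the two inputs. Hence $R\ge(N-n+2)/6$.

Second, let each angle independently equal 2 with probability $p$, and 1 otherwise. Every such assignment is a metric. The mean $\mu(p)$ of $F$ on a tuple of distinct constituents is a polynomial in $p$. It has $\mu'(1/2)>0$, since $F$ is a nondecreasing, nonconstant function of the angles. For a suitable constant $b$ and small $\varepsilon$, we therefore have

$$
\mu(\tfrac12+b\varepsilon)\ge(1+10\varepsilon)\,\mu(\tfrac12).
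$$

Two terms of (1) are independent unless their tuples share two constituents. Thus $I$ has relative standard deviation $O(1/N)$. For large $C$, it lies within a factor $1\pm\varepsilon$ of its mean with probability at least $0.95$.

The algorithm then distinguishes $p=\frac12$ from $p=\frac12+b\varepsilon$ with probability at least $0.6$. Each new evaluation is an independent coin toss, with relative entropy $O(\varepsilon^2)$ between the two cases. Pinsker's inequality gives $R=\Omega(\varepsilon^{-2})$. ∎

This lower bound does not exclude a better dependence on $\varepsilon$ for algorithms that exploit planarity.

Near-linear scaling also extends to features that are not symmetric in their angles. For a loopless multigraph $G$ with vertex degrees $d_1,\dots,d_n$, the EFP [7] is

$$
I_G=\sum_xz(x)F_G(x),\qquad F_G(x)=\prod_{(j,l)\in G}\theta(x_j,x_l)^\beta.
$$

We may assume $\beta\le2$, since a larger exponent can be shared among parallel edges. Here we replace the anchors by Lewis weights, computed by the iteration of Cohen and Peng [17]. We include their short argument in the complex form that we need.

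**Theorem 4.** *For a planar jet with smallest momentum fraction $z_{\min}$, any fixed EFP can be estimated without bias, and with relative standard deviation at most $\varepsilon$, in time $O(N\log\log(4/z_{\min})+\varepsilon^{-2})$.*

*Proof.* If there are at most $\max_jd_j$ distinct directions, merge coincident constituents and sum directly. Otherwise, fix $d\in\{d_1,\dots,d_n\}$ and put $b_i=(1,\zeta_i,\dots,\zeta_i^d)^{\mathsf T}$. For a positive definite matrix $M$, define

$$
u_i=(b_i^\dagger M^{-1}b_i)^{1/2},\qquad \mathcal T(M)=\sum_iz_iu_i^{\beta-2}\,b_ib_i^\dagger.
$$

Call $M$ and $M'$ *$\lambda$-close* if $\lambda^{-1}M\preceq M'\preceq\lambda M$. Their values of $u_i^2$ then differ by at most a factor $\lambda$, so $\mathcal T(M)$ and $\mathcal T(M')$ are $\lambda^{1-\beta/2}$-close.

Start from $M_0=\sum_iz_ib_ib_i^\dagger$, for which $1\le u_i^2\le1/z_i$. The first inequality follows from Cauchy–Schwarz and $(M_0)_{11}=1$, and the second from $z_ib_ib_i^\dagger\preceq M_0$. Thus $M_0$ and $\mathcal T(M_0)$ are $z_{\min}^{-1}$-close. After $O(\log\log(4/z_{\min}))$ iterations of $\mathcal T$, each of cost $O(N)$, we reach an $M$ that is $\sqrt2$-close to $\mathcal T(M)$.

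Write a polynomial of degree at most $d$ as $p(\zeta_i)=\alpha^\dagger b_i$, and put $\|\alpha\|^2=\alpha^\dagger M\alpha$. Then $|p(\zeta_i)|\le\|\alpha\|u_i$, and so

$$
\|\alpha\|^2\le\sqrt2\sum_iz_iu_i^{\beta-2}|p(\zeta_i)|^2\le\sqrt2\,\|\alpha\|^{2-\beta}\sum_iz_i|p(\zeta_i)|^\beta.
$$

With $\rho_i=\sqrt2\,u_i^\beta$, it follows that

$$
|p(\zeta_i)|^\beta\le\rho_i\sum_jz_j|p(\zeta_j)|^\beta,\qquad
S:=\sum_iz_i\rho_i=\sqrt2\,\operatorname{tr}\!\left[M^{-1}\mathcal T(M)\right]\le2(d+1). \tag{11}
$$

Let $\rho^{(j)}$ and $S_j$ denote these quantities for $d=d_j$. As a function of $x_j$ alone, $F_G$ has the form $|p(\zeta_{x_j})|^\beta$ with $\deg p\le d_j$. Applying (11) to each index in turn gives $F_G(x)\le I_G\prod_j\rho^{(j)}_{x_j}$.

Now draw the $x_j$ independently, with probabilities $z_i\rho_i^{(j)}/S_j$, and set

$$
X=F_G(x)\prod_j\frac{S_j}{\rho^{(j)}_{x_j}}.
$$

Then $\mathbb E\,X=I_G$ and $0\le X\le I_G\prod_jS_j$, so $\mathbb E\,X^2\le I_G^2\prod_jS_j$. Averaging $\lceil\varepsilon^{-2}\prod_j2(d_j+1)\rceil$ independent copies of $X$ proves the claim. ∎

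## 4 Conclusion

Global features allow small networks to compete in top tagging, but their standard evaluation makes the complete tagger quartic in the multiplicity. We have shown that, at any fixed relative precision, all the correlators involved can be evaluated in time linear in the multiplicity, with at most a logarithmic dependence on the angular range. This includes the $C$-, $D$-, $U$-, $M$- and $N$-series at every angular exponent. A near-linear bound also holds for every EFP of a planar jet, whatever its treewidth.

The result lowers the asymptotic cost of the taggers of Refs. [2, 3] and bounds the accompanying change in their decisions. It does not raise their accuracy. We expect the gain to be largest at high multiplicity, as in jets with pile-up or in heavy-ion collisions.

Three questions remain. *First*, the precision needed by trained networks and the crossover in running time should be measured. *Second*, the constants for $N_3$ dominate Table 1, and we do not know whether they, or the factor $\Lambda$, are necessary. *Third*, since the power of $N$ no longer grows with the order of the correlator, five- and six-point features can now be considered for lightweight taggers, although the constants grow at least as fast as $n!$.
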